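\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cI{{\mathcal I}}
\newcommand\cX{{\mathcal X}}
\newcommand\cF{{\mathcal F}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cK{{\mathcal K}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Vakil degenerations in minuscule flag manifolds]
{Vakil degenerations, spherical Levi subgroups,\\
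and the exceptional minuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vakil multiplied Schubert classes on a Grassmannian by degenerating a Richardson variety one root at a time. Knutson showed that the limits in this process are reduced, and that the varieties it meets have rational singularities, even if one includes the sweeps needed for equivariant cohomology.

We prove both statements for every complex minuscule flag manifold, in particular for the Cayley plane and the Freudenthal variety. This gives a geometric rule for their equivariant Schubert calculus. The main ingredient concerns a spherical product $G/Q\times G/P$, with $G$ simply laced and $P,Q$ maximal. We show that its Borel orbit closures have rational singularities, and that an eigenfunction on one of them whose weight is a root has only simple zeros and poles.
\end{abstract}

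\maketitle

{\footnotesize\tableofcontents}

\section{Introduction, and statement of results}

\subsection{Shifts and sweeps in $G/P$}

We work over $\CC$, and varieties are irreducible. Let $G$ be a simple, simply laced group of adjoint type, with opposite Borel subgroups $B,B_-$ meeting in $T$. Simple roots are numbered as in Bourbaki. For $T$-fixed points $\mu,\nu$ of $X=G/P$, put
$$ X^\nu:=\overline{B\nu},\qquad X_\mu:=\overline{B_-\mu}. $$
A nonempty intersection $X_\mu\cap X^\nu$ is a \defn{Richardson variety}.

Let $U_\beta=\{u_\beta(t)\}$ be the subgroup of a root $\beta$. Following \cite{Kn1}, the \defn{shift} and the \defn{sweep} of a subvariety $Y\subseteq X$ are
$$ \Sh_\beta Y:=\lim_{t\to\infty}u_\beta(t)\cdot Y,\qquad
   \Psi_\beta Y:=\overline{U_\beta\cdot Y}, $$
where the limit is the flat limit. A \defn{degeneration order} is a list $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, $1\leq k\leq N$, of the positive roots, coming from a reduced word for $w_0$. A \defn{branch} is a sequence of varieties $Y_0,Y_1,\ldots,Y_N$ in which each $Y_k$ is either $\Psi_{\beta_k}Y_{k-1}$ or an irreducible component of $\Sh_{\beta_k}Y_{k-1}$.

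For $GL_n$, \defn{Vakil's order} lists the roots $\epsilon_i-\epsilon_j$ in rows $i=n-1,\ldots,1$, and within each row by $j=n,\ldots,i+1$. Vakil \cite{Va} proved that along this order the shifts of a Grassmannian Richardson variety stay generically reduced. We will use the following strengthening. (To match conventions, replace the row span of a matrix by its kernel.)

\begin{Theorem*}[{Knutson \cite[Theorem 1.1 and \S 6]{Kn1}; see also \cite{Kn2}}]
Consider a branch for Vakil's order starting at a Richardson variety in a Grassmannian. Each $\Sh_{\beta_k}Y_{k-1}$ is reduced. Each $Y_k$ is a positroid variety, so has rational singularities. If $Y_{k-1}$ is not $U_{\beta_k}$-stable, then $U_{\beta_k}\times Y_{k-1}\to\Psi_{\beta_k}Y_{k-1}$ is birational.
\end{Theorem*}

The \defn{minuscule} flag manifolds are the Grassmannians, the maximal orthogonal Grassmannians, the even-dimensional quadrics, the Cayley plane $E_6/P_1$, and the Freudenthal variety $E_7/P_7$. Our main result covers all of them.

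\begin{Theorem}\label{thm:main}
Let $Y$ be a Richardson variety in a minuscule flag manifold. After replacing $Y$ by $w_0Y$ if necessary, there is a degeneration order such that along every branch with $Y_0=Y$:
\begin{enumerate}
\item Each $\Sh_{\beta_k}Y_{k-1}$ is reduced and Cohen--Macaulay.
\item Each $Y_k$ is normal and Cohen--Macaulay, with rational singularities. The last one, $Y_N$, is some $X^\lambda$.
\item If $Y_{k-1}$ is not $U_{\beta_k}$-stable, then $U_{\beta_k}\times Y_{k-1}\to\Psi_{\beta_k}Y_{k-1}$ is birational.
\end{enumerate}
\end{Theorem}

The orders are given in \S\ref{sec:proof}. One cannot replace ``minuscule'' by ``cominuscule''. The three-dimensional quadric contains a Richardson conic, and in each of the two degeneration orders of $B_2$, the first root that moves this conic shifts it to a double line.

\subsection{Spherical Levi subgroups}

Let $M\supseteq T$ be the Levi subgroup of a standard maximal parabolic, and let $B_M=B\cap M$. Call $M$ \defn{spherical on $X$} if $B_M$ has finitely many orbits on $X$. Our orders begin with the positive roots of such an $M$. The rest of the degeneration is controlled by the next theorem, in which $X$ need not be minuscule and $Y$ need not be a Richardson variety.

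\begin{Theorem}\label{thm:spherical}
Let $P$ be maximal, let $M$ be spherical on $X=G/P$, and let $Y\subseteq X$ be any $B_M$-stable subvariety.
\begin{enumerate}
\item $Y$ has rational singularities.
\item A rational $B_M$-eigenfunction on $Y$ whose weight is a root of $G$ has only simple zeros and poles.
\item The conclusions of theorem \ref{thm:main} hold for branches starting at $Y$, for every degeneration order that begins with the positive roots of $M$.
\end{enumerate}
\end{Theorem}

\subsection{The cohomological formulae}

Give a branch the \defn{weight} $\prod\beta_k\in H^*_T(pt)$, the product being over those $k$ with $\dim Y_k>\dim Y_{k-1}$.

\begin{Corollary}\label{cor:rule}
In the situation of theorem \ref{thm:main} or \ref{thm:spherical},
$$ [Y]=\sum_{\text{branches}}(\text{weight})\,[Y_N]\qquad\text{in }H^*_T(X). $$
At each step, with $\beta=\beta_k$, one has in $K_T(X)$
$$ [\cO_{Y_{k-1}}]=(1-e^{-\beta})\,[\cO_{\Psi_\beta Y_{k-1}}]
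   +e^{-\beta}\,[\cO_{\Sh_\beta Y_{k-1}}]. $$
\end{Corollary}

The coefficient of $[X^\lambda]$ in $[X_\mu\cap X^\nu]$ is the equivariant structure constant $c_{\lambda\mu}^\nu$. So these constants are sums over branches of products of distinct positive roots, as predicted by Graham's argument \cite{Gr}. (If $w_0Y$ was used, the branches from $w_0Y$ compute $c_{\lambda,\,w_0\nu}^{w_0\mu}$.) The ordinary structure constants count the branches of weight $1$.

\subsection{Earlier work, and what is not proved here}

Thomas and Yong \cite{TY} gave a combinatorial rule for the ordinary cohomology of all minuscule flag manifolds. Coskun \cite{Co} gave a rule by degeneration for two-step flag manifolds. Part (1) of theorem \ref{thm:spherical} is due to Achinger and Perrin \cite{AP} when both parabolics are cominuscule. We use their result, together with Brion's theorems on multiplicity-free subvarieties and his method of descending induction \cite{Br1,Br2}. In \S\S\ref{sec:bundles}--\ref{sec:linear} we use Kempf's method of collapsing homogeneous bundles \cite{Ke}.

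On Grassmannians, each shift also has at most two components, and their intersection is reduced and irreducible \cite{Kn1}. We prove no analogue of this, so the $K_T$-identity above is not yet a positive rule in $K$-theory. Nor do we encode the branches by anything like puzzles. On the quadrics and the two exceptional varieties, our choice of order and of translate depends on the Richardson variety.

\section{One step of a degeneration}\label{sec:step}

Fix a degeneration order. Then $H_k:=TU_{\beta_1}\cdots U_{\beta_k}$ is a group, in which $U_{\beta_1}\cdots U_{\beta_{k-1}}$ is normal. Hence if $Y$ is $H_{k-1}$-stable, its shift and sweep by $\beta_k$ are $H_k$-stable. So along a branch from a $T$-stable variety, $Y_k$ is $H_k$-stable. In particular $Y_N$ is $B$-stable, and is therefore some $X^\lambda$.

Suppose $Y$ is $T$-stable but not $U_\beta$-stable, and that $U_\beta\times Y\to Z:=\Psi_\beta Y$ is birational. Define a rational function on $Z$, of weight $-\beta$, by
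$$ \phi(u_\beta(t)y):=t. $$
Let $\Gamma\subseteq\PP^1\times Z$ be the closure of $\{(t,u_\beta(t)y)\}$. Its fiber over $\infty$ is $\Sh_\beta Y$. Pushing $\operatorname{div}(t)$ forward from $\Gamma$ gives the equality of cycles
\begin{equation}\label{eq:div}
\operatorname{div}(\phi)=[Y]-[\Sh_\beta Y].
\end{equation}
There is no cancelation, since the components of the shift are $U_\beta$-stable. Call the step from $Y$ \defn{clean} if, in addition, $\phi$ has only simple poles. We also call it clean if $Y$ is $U_\beta$-stable.

\begin{Lemma}\label{lem:clean}
Suppose that along all branches from a $T$-stable $Y_0$, every step is clean and every variety has rational singularities. Then the conclusions of theorem \ref{thm:main} and corollary \ref{cor:rule} hold for $Y_0$.
\end{Lemma}

\begin{proof}
Rational singularities are normal and Cohen--Macaulay. Consider a nontrivial step, with notation as above. As $Y$ is a Cohen--Macaulay divisor in the Cohen--Macaulay variety $Z$, its ideal $\cI_Y\subset\cO_Z$ is a maximal Cohen--Macaulay module. The divisor of $(t-\phi)/\phi$ on the normal variety $\PP^1\times Z$ is
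$$ \Gamma-(\{\infty\}\times Z)-(\PP^1\times Y). $$
So $\cI_\Gamma\cong\cO(-1)\boxtimes\cI_Y$ is maximal Cohen--Macaulay as well. Hence $\Gamma$ is Cohen--Macaulay, and so is its Cartier divisor $\Sh_\beta Y$. The latter is generically reduced by \eqref{eq:div}, and thus reduced.

Now \eqref{eq:div} gives $\cI_Y=\phi\,\cI_{\Sh_\beta Y}$, which is the $K_T$-identity. Its leading term is $[Y]=\beta[Z]+[\Sh_\beta Y]$. Iterating this gives the sum over branches.
\end{proof}

We recall two criteria for rational singularities.
\begin{itemize}
\item[(R1)] Let $\pi:\wt Y\to X$ be proper, where $\wt Y$ has rational singularities. If $\cO_X\to\pi_*\cO_{\wt Y}$ is onto and $R^q\pi_*\cO_{\wt Y}=0$ for $q>0$, then $\pi(\wt Y)$ has rational singularities \cite{Ko}.
\item[(R2)] If a fiber of a flat family over a smooth base has rational singularities, then near that fiber so do the total space and the other fibers \cite{El}.
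\end{itemize}

\section{Borel orbits in spherical double flag manifolds}\label{sec:spherical}

In this section $G$ is semisimple, adjoint and simply laced, and
$$ \cX=G/Q\times G/P $$
has finitely many orbits under the diagonal action of $B$. The parabolics are arbitrary until \S\ref{ssec:rational}.

For a $B$-orbit closure $Z$, let $\Lambda(Z)$ be the lattice of weights of its rational $B$-eigenfunctions. Its rank is the \defn{rank} $\rk Z$. The \defn{corank} $\dim T-\rk Z$ is the dimension of a maximal torus of $B_z$, for $z$ in the open orbit. We use the following standard facts \cite{Kp1,Kp2,Br1}.
\begin{itemize}
\item[(S1)] $\rk Z\leq\rk GZ$, and $\rk GZ<\rk\cX$ unless $GZ=\cX$.
\item[(S2)] Let $P_\alpha$ be the minimal parabolic of a simple root $\alpha$. Say that it \defn{raises} $D$ to $Z$ if $Z=P_\alpha D\neq D$. Then one of three things happens.

\emph{Type U:} $\Lambda(Z)=s_\alpha\Lambda(D)$.

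\emph{Type T:} $\rk Z=\rk D+1$, and $P_\alpha$ raises two divisors to $Z$.

\emph{Type N:} $\rk Z=\rk D+1$, and $P_\alpha\times^BD\to Z$ has degree $2$.

In types U and N, no other divisor is raised to $Z$ by $P_\alpha$.
\end{itemize}

The possible $\cX$ were classified by Littelmann \cite{Li} for $P,Q$ maximal, and by Stembridge \cite{St} in general. Label a pair of proper parabolics by the nodes they omit. For $G$ simple of type $D$ or $E$, the list up to symmetry is
$$\begin{array}{ll}
D_n:& (1;p),\ (1;p,n),\ (n;2),\ (n;3),\ (n;n-1),\ (n;n),\\
    & (n;1,2),\ (n;1,n-1),\ (n;1,n),\ (n;n-1,n),\\
E_6:& (1;p)\text{ for }p\neq4,\quad (1;1,6),\\
E_7:& (7;1),\ (7;2),\ (7;7).
\end{array}$$

\subsection{The case of full rank}

\begin{Lemma}\label{lem:full}
Suppose some $B$-orbit in $\cX$ has corank $0$.
\begin{enumerate}
\item That orbit is the open one, and $B$ acts freely on it.
\item Let $D=\overline{Bz}$ have corank $1$, and be either a divisor or $G$-stable. Then a maximal torus $S\cong\CC^*$ of $B_z$ acts on $\operatorname{Lie}G$ with weights in $\{0,\pm1\}$.
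\end{enumerate}
\end{Lemma}

\begin{proof}
Everything splits over the simple factors, so let $G$ be simple. By (S1) the open orbit has corank $0$. By the local structure theorem its stabilizers are then finite, so $\dim\cX=\dim B$.

In type $A$, the $B$-orbits are isomorphism classes of triples of flags, which are representations of a star-shaped quiver. The stabilizer is the automorphism group modulo scalars, which is connected. The corank is one less than the number of indecomposable summands. The equation $\dim\cX=\dim B$ says that the Tits form of the dimension vector is $1$, so by Kac's theorem \cite{Kac} there is only one indecomposable. This gives (1). In (2), $S$ scales one of two summands.

In the list above, $\dim\cX=\dim B$ holds in just three cases up to symmetry: $(1;2,4)$ in $D_4$, and $(n;3)$ in $D_5$ and $D_6$. The number of $B$-stable prime divisors $D$ is $\rk\cX+\rk\operatorname{Pic}\cX$, that is $7$, $7$ and $8$. The $B$-eigenvectors in the Cox ring are the monomials in their equations $f_D$. The weights and multidegrees of the $f_D$ are found by decomposing tensor products in low degree (see \cite{Li,Po}), and are listed below. Next to each we give a coweight $\xi_D$. A string of signs stands for $\frac12(\pm1,\ldots,\pm1)$.

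{\small
$$\begin{array}{ccc}
\multicolumn{3}{c}{D_4}\\ \hline
\omega_1&100&\epsilon_1\\
\omega_2&010&{+}{+}{-}{-}\\
\omega_4&001&\epsilon_4\\
\omega_3&101&-\epsilon_4\\
\omega_1&110&-\epsilon_2\\
\omega_3{+}\omega_4&110&\epsilon_3\\
\omega_2&210&{-}{+}{-}{+}\\
&&
\end{array}\quad
\begin{array}{ccc}
\multicolumn{3}{c}{D_5}\\ \hline
\omega_3&10&{-}{+}{+}{-}{+}\\
\omega_5&01&{-}{+}{+}{+}{+}\\
\omega_4&11&{-}{-}{+}{+}{-}\\
\omega_1{+}\omega_5&11&{+}{-}{-}{+}{+}\\
\omega_2{+}\omega_4&11&{+}{+}{-}{+}{-}\\
\omega_2&12&{-}{+}{-}{-}{+}\\
\omega_1{+}\omega_3&12&{+}{-}{+}{-}{-}\\
&&
\end{array}\quad
\begin{array}{ccc}
\multicolumn{3}{c}{D_6}\\ \hline
\omega_3&10&\epsilon_3\\
\omega_6&01&{-}{+}{+}{+}{+}{+}\\
\omega_5&11&{-}{-}{+}{+}{+}{-}\\
\omega_1{+}\omega_6&11&{+}{-}{-}{-}{+}{+}\\
\omega_2{+}\omega_5&11&{+}{+}{-}{-}{+}{-}\\
\omega_3&12&-\epsilon_4\\
\omega_1{+}\omega_4&12&{+}{-}{+}{+}{-}{-}\\
\omega_2{+}\omega_4&22&{-}{+}{-}{+}{-}{+}
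\end{array}$$}

In each table $\sum_D\deg(f_D)\otimes\xi_D=0$. Each $\omega_i$ occurs in exactly two rows, and the $\xi_D$ of those rows add up to $\alpha_i^\vee$. So for $\chi$ in the root lattice, $\prod_Df_D^{\langle\xi_D,\chi\rangle}$ is a rational function of weight $\chi$. Hence $B$ acts freely on the open orbit, and $\Lambda(D)\supseteq\xi_D^\perp$.

Each $P_\alpha$ raises two divisors, so by (S2) all the divisors have corank $1$. Any other non-open $B$-orbit in the open $G$-orbit can be raised step by step to a divisor, and raising does not lower the rank. With (S1), this proves (1).

Now let $D'\neq\cX$ be $G$-stable. Its ideal in the Cox ring is prime and $G$-stable, so contains some $f_D$. By complete reducibility, every $B$-eigenvector in the quotient ring lifts to a monomial, which cannot involve $f_D$. So $\Lambda(D')\subseteq\xi_D^\perp$. Thus in both cases of (2), $S$ is conjugate to the image of some $\xi_D$. Every $\xi_D$ in the tables is a minuscule coweight.
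\end{proof}

\begin{Proposition}\label{prop:torus}
Let $z\in\cX$, and suppose $S\subseteq T$ is a maximal torus of $B_z$. Let $L$ be the centralizer of $S$, and $B_L=B\cap L$. Then $S$ is the center of $L$, the orbit $B_Lz$ is open in $\cX^S$, and $B_z$ is connected.
\end{Proposition}

Every $B$-orbit contains such a point $z$.

\begin{proof}
The component $\cX'$ of $\cX^S$ through $z$ is a product of two flag manifolds of $L$. For a $B$-orbit $O$ and $z'\in O^S$, the tangent space to $O^S$ at $z'$ is $\operatorname{Lie}(B_L)\cdot z'$. So $B_L$ has finitely many orbits on $O^S$, and hence on $\cX'$.

The center of $L$ is a torus, as $G$ is adjoint. It contains $S$ and fixes $z$, so it equals $S$. For the adjoint group $L/S$, the orbit $B_Lz\subseteq\cX'$ has corank $0$. By lemma \ref{lem:full} it is open, with stabilizer $S$. Finally, $B_z$ is the semidirect product of its unipotent radical and a diagonalizable group containing $S$. That group lies in $B_L$, so equals $S$.
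\end{proof}

Consequently, \emph{any $B$-equivariant, dominant, generically finite map from a variety to an orbit closure is birational}. In particular type N does not occur.

\subsection{Rational singularities}\label{ssec:rational}

From here on $G$ is simple and $P,Q$ are maximal. We use two known results.
\begin{itemize}
\item[(AP)] If $P$ and $Q$ are both cominuscule, the $B$-orbit closures in $\cX$ have rational singularities \cite{AP}. In particular, so do the orbit closures of a Borel subgroup of the Levi in the nilradical of a cominuscule parabolic.
\item[(B1)] In a spherical homogeneous space where type N does not occur, the Borel orbit closures have rational singularities \cite{Br1}.
\end{itemize}

\begin{Lemma}\label{lem:padding}
Let $Z$ be a subvariety of $\Lambda^2V^*\oplus V$ or of $(V^*\otimes W^*)\oplus V$. Suppose $Z$ is stable under Borel subgroups of $GL(V)$ and $GL(W)$, and under scaling each summand. Then $Z$ has rational singularities.
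\end{Lemma}

\begin{proof}
In the second case, $Z\times\Lambda^2W^*\subseteq\Lambda^2(V\oplus W)^*\oplus(V\oplus W)$ is stable under the Borel subgroup of a flag passing through $V$. So it is enough to treat the first case.

Let $\wt V=V'\oplus V\oplus V''$, with $\dim V'=2$ and $\dim V''=\dim V$. Take a flag in $\wt V$ through $V'$ and $V'\oplus V$ that induces the given flag on $V$. Let $O$ be the space of pairs $(\Omega,v)$, where $\Omega$ is a symplectic form on $\wt V$ and $0\neq v\in\wt V$. It is homogeneous under $GL(\wt V)\times\CC^*$. Using $\Omega$ to make $v$ a covector, we see $O$ as an open subset of $\Lambda^2(\wt V^*\oplus\CC)$, hence of a maximal orthogonal Grassmannian. So proposition \ref{prop:torus}, for the pair $(n;1,n)$ in $D_n$, shows that type N does not occur in $O$.

Let $O'\subseteq O$ be the Borel-stable locally closed set where $\Omega|_{V'}\neq0$ and $v\in V'\oplus V$. Send $(\Omega,v)\in O'$ to the restriction of $\Omega$ to the orthogonal complement of $V'$ in $V'\oplus V$, together with $v$ modulo $V'$. This map $O'\to\Lambda^2V^*\oplus V$ is smooth, surjective and equivariant, with irreducible fibers. The preimage of $Z$ is thus open in a Borel orbit closure in $O$, and (B1) applies.
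\end{proof}

\begin{Proposition}\label{prop:rational}
Every $B$-orbit closure in $\cX$ has rational singularities.
\end{Proposition}

\begin{proof}
Let $Z$ be a counterexample of largest dimension. Take a $B$-equivariant resolution $\pi:\wt Z\to Z$, and let $\cK$ be the cone of $\cO_Z\to R\pi_*\cO_{\wt Z}$. Its support $\Sigma$ is the locus of nonrational singularities. We claim $\Sigma$ is stable under each $P_\alpha$.

This is clear if $P_\alpha Z=Z$. Otherwise $q:P_\alpha\times^BZ\to P_\alpha Z$ is birational, and its target has rational singularities. Its source is a closed subvariety of $\PP^1\times P_\alpha Z$, so $Rq_*\cO=\cO$. It follows that $Rq_*$ kills the complex induced from $\cK$. Now $q$ is finite on $P_\alpha\times^B\Sigma$ over any point outside $\Sigma$, and a finite pushforward kills no nonzero complex. So $P_\alpha\Sigma=\Sigma$.

Thus $\Sigma$ is $G$-stable and contains the closed $G$-orbit, which meets the product of the two open $B$-cells. Up to the diagram automorphism $-w_0$, that product is isomorphic to
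$$ U_{P\cap Q}\times\mathfrak n,\qquad \mathfrak n:=\mathfrak n_P\cap\mathfrak n_Q. $$
Here $U_{P\cap Q}$ is the unipotent radical, acting on the first factor, and $\mathfrak n_P,\mathfrak n_Q$ are the nilradicals. In this chart $Z$ is $U_{P\cap Q}\times Z'$, where $Z'\subseteq\mathfrak n$ is stable under the Borel subgroup of the Levi of $P\cap Q$. By (AP) we may assume that $P,Q$ are not both cominuscule. The remaining modules $\mathfrak n$ are
$$\begin{array}{ll@{\qquad\quad}ll}
D_n\,(1;p):&\CC^{2n-2p}\oplus\CC^{p-1}&
D_n\,(n;3):&(\CC^3\otimes\CC^{n-3})\oplus(\CC^3)^*\\
D_n\,(n;2):&(\CC^2\otimes\CC^{n-2})\oplus\CC&
E_6\,(1;5):&(\CC^4\otimes\CC^2)\oplus(\CC^4)^*\\
E_6\,(1;2):&\Lambda^2\CC^5\oplus\CC&
E_6\,(1;3):&\Lambda^2\CC^5\oplus(\CC^5)^*\\
E_7\,(7;1):&\CC^{16}\oplus\CC&
E_7\,(7;2):&\Lambda^2\CC^6\oplus(\CC^6)^*,
\end{array}$$
where $\CC^{2n-2p}$ is orthogonal and $\CC^{16}$ is a half-spin module. The center of the Levi scales the two summands independently. In the left column no simple factor acts on both summands. There $Z'$ is a product of orbit closures in cominuscule nilradicals, and (AP) applies. In the right column lemma \ref{lem:padding} applies. Either way $\Sigma$ misses the chart, a contradiction.
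\end{proof}

\subsection{Eigenfunctions whose weight is a root}

Suppose $P_\alpha$ raises $Z$, and let $f$ be a rational function on $Z$ that is semi-invariant of weight $\chi$ under $B\cap s_\alpha Bs_\alpha$. The map $U_\alpha\times Z\to P_\alpha Z$, $(u,z)\mapsto us_\alpha z$, is birational. So we can define the \defn{transport} $f'$ of $f$ by $f'(us_\alpha z):=f(z)$. It is a $B$-eigenfunction of weight $s_\alpha\chi$. If $P_\alpha$ also raises a $B$-stable prime divisor $D\subset Z$, then by normality
\begin{equation}\label{eq:transport}
\ord_{P_\alpha D}f'=\ord_Df.
\end{equation}

\begin{Proposition}\label{prop:simple}
Let $f$ be a $B$-eigenfunction on an orbit closure $Z$, whose weight $\chi$ is a root. Then $|\ord_Df|\leq1$ for every prime divisor $D\subset Z$.
\end{Proposition}

\begin{proof}
Let $m=\ord_Df$. We may assume $m\neq0$, so $D$ is $B$-stable. If some $P_\alpha D$ differs from both $D$ and $Z$, then $P_\alpha$ raises $Z$ too, and we use \eqref{eq:transport} and descending induction on $\dim Z$. So assume that $D$ is $G$-stable, or that $P_\alpha D=Z$ for some $\alpha$.

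Take $z$ in the open orbit of $D$, with $S\subseteq T$ a maximal torus of $B_z$. As $Z$ is normal, it is smooth at $z$. Let $C\subseteq Z$ be a smooth locally closed $S$-stable curve through $z$, transverse to $D$, with tangent weight $\gamma$. Then $\gamma$ is the restriction of a root. By proposition \ref{prop:torus}, $(T_z\cX)^S\subseteq T_zD$, so $\gamma\neq0$. Restricting $f$ to $C$ gives
\begin{equation}\label{eq:weights}
\chi|_S=-m\gamma.
\end{equation}

Suppose $P_\alpha D=Z$ is of type U. Then $\gamma=-\alpha|_S$, and $s_\alpha\chi\in\Lambda(D)$ vanishes on $S$. Hence $m=\langle\chi,\alpha^\vee\rangle$, and $\chi\neq\pm\alpha$. As $G$ is simply laced, $|m|\leq1$.

In the other cases, let $S'$ be the identity component of $\ker\gamma$, and let $L'$ be its centralizer. The center of $L'$ is a torus between $S'$ and $S$. It is not $S$, since $\gamma$ comes from a root of $L'$; so it is $S'$. The component $\cX'$ of $\cX^{S'}$ through $z$ is a spherical double flag manifold for $L'/S'$. It contains $C$, and in it $D':=\overline{B_{L'}z}$ has corank $1$.
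\begin{itemize}
\item If $D$ is $G$-stable, then $D'$ is a component of $D^{S'}$, so is $L'$-stable. It does not contain $C$, so by (S1), $\cX'$ has corank $0$.
\item If $P_\alpha D=Z$ is of type T, then $S'$ is a maximal torus of $B_c$ for general $c\in C$. By proposition \ref{prop:torus}, $\cX'$ has corank $0$ and lies in $Z$. Hence $T_z\cX'=T_zD'\oplus T_zC$, and $D'$ is a divisor in $\cX'$.
\end{itemize}
In both cases lemma \ref{lem:full}(2) says that the roots of $L'$ restrict to $0$ or $\pm1$ on $S/S'$. By \eqref{eq:weights}, $\chi$ is a root of $L'$, and its restriction is $m$ times a nonzero integer. So $|m|=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:spherical}]
Let $Q_\pm$ be the opposite parabolics with Levi $M$, where $Q_+\supseteq B$. The $B$-orbits in the open subset $U_{Q_+}\times X$ of $G/Q_-\times X$ are the products of $U_{Q_+}$ with the $B_M$-orbits in $X$. Stabilizers and eigenfunctions correspond. So $B_M$ has connected stabilizers on $X$, and propositions \ref{prop:rational} and \ref{prop:simple} give (1) and (2).

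For (3), the roots of $M$ do not move $Y$, and all later $Y_k$ are $B_M$-stable. Suppose $\beta_k$ moves $Y_{k-1}$. The map
$$ U_{\beta_k}\times Y_{k-1}\ \cong\ H_k\times^{H_{k-1}}Y_{k-1}\ \longrightarrow\ \Psi_{\beta_k}Y_{k-1} $$
is $B_M$-equivariant and generically finite, hence birational. The group $B_M$ acts on the line $H_k/H_{k-1}$ by the character $\beta_k$, so $\phi$ is a $B_M$-eigenfunction of weight $-\beta_k$. By (2) the step is clean, and lemma \ref{lem:clean} applies.
\end{proof}

\section{Bundles over two-step flag manifolds}\label{sec:bundles}

It remains to carry a Richardson variety through the roots of $M$. In this section and the next, the derived group of $M$ is a quotient of $SL(V)$. Call a $T$-stable $Y\subseteq X$ \defn{$M$-good} if, along all partial branches from $Y$ for Vakil's order on the roots of $SL(V)$, every step is clean and every variety has rational singularities. Such a partial branch ends at a $B_M$-stable variety.

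Let $\cF$ be a flag manifold of $M$. Let $\wt X\subseteq\cF\times X$ be an $M$-stable subvariety, with projections $\rho$ and $\pi$. We assume:
\begin{itemize}
\item a fiber $F$ of $\rho$ is a flag manifold;
\item the unipotent radical of the corresponding parabolic of $M$ acts trivially on $F$;
\item each $H^0(F,\cO(d))$ is multiplicity-free under the Levi of that parabolic.
\end{itemize}
Then for $d\gg0$, $\rho_*\pi^*\cO(d)$ is a direct sum of distinct, irreducible, globally generated homogeneous bundles, the \defn{constituents} of $\wt X$. For $Y'\subseteq\cF$, put $\Theta(Y'):=\pi(\rho^{-1}Y')$.

\begin{Lemma}\label{lem:collapse}
Suppose $Y'\subseteq\cF$ has rational singularities. Suppose also that each constituent has no higher cohomology on $Y'$, and that its sections over $Y'$ extend to $\cF$. Then $\Theta(Y')$ has rational singularities.
\end{Lemma}

\begin{proof}
Let $d\gg0$. By Borel--Weil, $H^0(\wt X,\pi^*\cO(d))$ is a sum of distinct irreducible $M$-modules. Since $H^0(X,\cO(d))$ surjects onto $H^0(F,\cO(d))$, it maps nontrivially to each of them, hence onto their sum. So it surjects onto $H^0(\rho^{-1}Y',\pi^*\cO(d))$. The higher cohomology on $\rho^{-1}Y'$ vanishes by hypothesis. These two facts give the hypotheses of (R1).
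\end{proof}

\begin{Proposition}\label{prop:twostep}
Let $\cF=\Fl(a,c;V)=\{A\subseteq C\}$. Suppose that $\pi$ is birational onto its image, and that $SL(A)\times SL(V/C)$ acts trivially on $F$. Let $Y'\subseteq\cF$ be a Richardson variety defined by a $B_-$-Schubert condition on $A$ and a $B$-Schubert condition on $C$. Then $\Theta(Y')$ is $M$-good.
\end{Proposition}

\begin{proof}
The open set on which $\pi$ is an isomorphism is $M$-stable, so it meets every fiber of $\rho$. Hence $\Theta$ is injective on subvarieties, and equals $\pi_*\rho^*$ on cycles. For roots of $M$, it therefore commutes with sweeps, and with shifts considered as cycles. A step is clean for a subvariety of $\cF$ if and only if it is clean for its image under $\Theta$.

These remarks apply equally to the bundle
$$ \{(A\subseteq C,\ U)\ :\ A\subseteq U\subseteq\CC^p\oplus C\}\ \subseteq\
   \cF\times\Gr(c,\CC^p\oplus V),\qquad p=c-a. $$
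Write $\rho_0,\Theta_0$ for its maps. Generically $A=U\cap V$, and $C$ is the projection of $U$ to $V$. So $\Theta_0(Y')$ is a Richardson variety. The roots of $SL(V)$ come first in Vakil's order for $\CC^p\oplus V$. By Knutson's theorem, all steps from $Y'$ are clean, and for each $Y''$ on a partial branch from $Y'$, the variety $\Pi=\Theta_0(Y'')$ is a positroid variety.

An open subset of $\Pi$ maps smoothly onto $Y''$. So $Y''$, and then $\rho_0^{-1}Y''$, have rational singularities. As $\rho_0^{-1}Y''\to\Pi$ is birational, $\cO(d)$ has the same cohomology on both. For $d>0$ the higher cohomology on $\Pi$ vanishes, and all sections extend to the Grassmannian \cite{KLS}. Now
$$ (\rho_0)_*\cO(d)=\bigoplus_{\lambda\subseteq(d^p)}
   (\det A)^{-d}\otimes S_\lambda(C/A)^*\otimes S_{\lambda^c}(\CC^p)^*, $$
where $\lambda^c$ is the complement of $\lambda$ in the rectangle. Up to characters of $M$, the bundles appearing here include every irreducible globally generated bundle on which $SL(A)\times SL(V/C)$ acts trivially. In particular they include the constituents of $\wt X$, and lemma \ref{lem:collapse} applies to $Y''$.
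\end{proof}

\section{Linear sections of the exceptional varieties}\label{sec:linear}

\subsection{Coordinates}

Let $X=E_6/P_1$ and $r=1$, or $X=E_7/P_7$ and $r=2$. Let $M$ be the Levi omitting node $2$. It is spherical on $X$, and $\dim V=r+5$. Under $SL(V)$, the minuscule representation containing the cone over $X$ is
$$ V\oplus\Lambda^2V^*\oplus V\quad(r=1),\qquad\qquad
   V\oplus\Lambda^2V^*\oplus\Lambda^2V\oplus V^*\quad(r=2). $$
Call the summands \defn{levels} $0,1,2,3$, with the highest weight at level $0$. Write the components of a point as $(x,\eta,\zeta,y)$, where $y=0$ if $r=1$. Let $V_b=\{x_{b+1}=\cdots=x_{r+5}=0\}$ be the $B_M$-stable flag in $V$. The locus $\{y=0\}$ is a Schubert variety of dimension $6r+10$.

\begin{Lemma}\label{lem:model}
The locus $\{y=0\}$ is the union, over all $K\in\Gr(r+1,V)$, of the quadrics
$$ \{x\wedge\zeta=\Pf(\eta)\}\ \subseteq\
   \PP\big(K\oplus\Lambda^2(V/K)^*\oplus\Lambda^rK\big). $$
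\end{Lemma}

\begin{proof}
For $K=V_{r+1}$, the weights of this subspace form $r+4$ pairs with a common midpoint. So they are the vertices of a facet of type $D_{r+4}$ of the weight polytope, and $X$ meets the subspace in a smooth quadric. Invariance under $T$ and $SL(K)\times SL(V/K)$ forces the stated equation, after rescaling one level. A general point of the quadric determines $K$. So the union has dimension $4(r+1)+(2r+6)=6r+10$.
\end{proof}

On this locus, write $\ell=\CC x$, and write $A$ for the $r$-plane of $\zeta$. When $\eta$ has rank $2$, write $C$ for its kernel, an $(r+3)$-plane. We need two kinds of $B_M$-stable subvarieties $Z\subseteq\{y=0\}$ on which $x$ does not vanish identically.

Call $Z$ \defn{planar} if $x\wedge\zeta=0$ on $Z$. Then $\Pf(\eta)=0$, and those of $\ell,A,C$ that are generically defined on $Z$ are nested. So they give a point of a flag manifold $\cF$ of $M$. Let $\wt X\to\cF$ be the bundle of points, lines or planes spanned by the corresponding components. The torus has a dense orbit on each $T$-stable fiber. Hence $Z=\Theta(\Omega)$ for a Schubert variety $\Omega\subseteq\cF$. Put $\wt Z=\rho^{-1}\Omega$.

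Call $Z$ \defn{quadratic} if it has the form
$$ Z(b,\Omega):=\overline{\{y=0,\ x\wedge\zeta\neq0,\ x\in V_b,\ A\in\Omega\}} $$
for a $B_M$-stable Schubert variety $\Omega\subseteq\Gr(r,V)$. Let $\cB$ be a $B_M$-equivariant resolution of the closure of
$$ \{(\ell,A,K)\ :\ \ell\subseteq V_b,\ A\in\Omega,\ K=\ell\oplus A\}. $$
Let $\wt Z$ be the hypersurface $x\wedge\zeta=\Pf(\eta)$ in the bundle $\PP(\ell\oplus\Lambda^2(V/K)^*\oplus\det A)$ over $\cB$. Locally, the cone over $\wt Z$ is the total space of a deformation of the quadric cone $\Pf(\eta)=0$. So $\wt Z$ has rational singularities, by (R2).

In both cases there is a birational map $\pi:\wt Z\to Z$ and a morphism $\ell:\wt Z\to\PP(V)$. Moreover
\begin{equation}\label{eq:E}
E:=\{x=0\}\subset\wt Z\text{ is empty, or is irreducible with }\ell(E)=\ell(\wt Z).
\end{equation}
A Schubert variety $X^\nu$ is planar if $\nu$ is at level $0$ or $1$, and quadratic if $\nu$ is at level $2$.

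\subsection{The linear sections}

Let $Z'$ be a $B_M$-variety with a dominant equivariant morphism to $\PP(V_b)$. For $j<b$, let $Z'[j]$ be the scheme-theoretic preimage of $\{x_1=\cdots=x_j=0\}$. This subspace is transverse to the $B_M$-orbits in $\PP(V_b)$, so $B_M\times Z'[j]\to Z'$ is smooth. Also, $Z'$ is a product over the cell $x_b\neq0$. Hence $Z'[j]$ is a variety of codimension $j$, and it has rational singularities if $Z'$ does.

Now let $Z\subseteq X$ be $B_M$-stable, with $x\not\equiv0$ on $Z$. Define $b(Z)$ by the condition that $x$ maps $Z$ dominantly to $\PP(V_{b(Z)})$. For $j<b(Z)$, let $Z[j]$ be the closure of $(Z\cap\{x\neq0\})[j]$. The Richardson varieties $X_\mu\cap X^\nu$ with $\mu$ at level $0$ are exactly the $X^\nu[j]$, where $j$ is the codimension of $X_\mu$.

\begin{Lemma}\label{lem:order}
Let $b=b(Z)$, and let $D\subset Z$ be a prime divisor on which $x_b$ vanishes but $x$ does not. Then $x_b$ vanishes to order $1$ along $D$.
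\end{Lemma}

\begin{proof}
We use the minimal parabolics of $M$. Transport works for them as in \S\ref{sec:spherical}, since stabilizers are connected and orbit closures are normal.

Let $c=b(D)<b$ and $\alpha=\epsilon_c-\epsilon_{c+1}$, so $P_\alpha$ raises $D$. If $c+1<b$, then $x_b$ is $P_\alpha$-semi-invariant. So $P_\alpha D\neq Z$, and we may replace $(Z,D)$ by $(P_\alpha Z,P_\alpha D)$ without changing the order of $x_b$. Thus we may assume $c=b-1$, and we need the order of $g=x_b/x_{b-1}$.

If $P_\alpha Z=Z$, then $g$ is a $P_\alpha$-equivariant rational map to the homogeneous space $\PP^1$, so its fibers are reduced. Otherwise $g$ is semi-invariant under $B_M\cap s_\alpha B_Ms_\alpha$, and its weight is a root. Its transport has simple zeros by theorem \ref{thm:spherical}(2), and \eqref{eq:transport} finishes the proof.
\end{proof}

For the next lemma we need another theorem of Brion.
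\begin{itemize}
\item[(B2)] Let $Z$ be a \defn{multiplicity-free} subvariety of a flag manifold, meaning that its class is a sum of distinct Schubert classes. Then $Z$ has rational singularities. A globally generated line bundle on the flag manifold has no higher cohomology on $Z$, and its sections over $Z$ extend \cite{Br2}.
\end{itemize}

\begin{Lemma}\label{lem:sections}
If $Z$ is planar or quadratic, then each $Z[j]$ has rational singularities.
\end{Lemma}

\begin{proof}
If $Z=\Theta(\Omega)$ is planar, then $Z[j]=\Theta(\Omega[j])$. Here $\Omega[j]$ is a Richardson variety, and the constituents are line bundles. So the hypotheses of lemma \ref{lem:collapse} hold, by \cite{BL}.

Let $Z=Z(b,\Omega)$. Let $\cC\subseteq\PP(V)\times\Fl(r,r+3;V)$ be the closure of
$$ \{(\ell,\ A\subset C)\ :\ \ell\subseteq V_b,\ A\in\Omega,\ \ell\not\subseteq A,\ \ell\subset C\}. $$

First claim: each $\cC[j]$ is multiplicity-free. Indeed, where $\ell\not\subseteq A$ it is a Grassmann bundle over an open subset of $(\text{linear space})\times\Omega$. So it lies in a limit of the varieties obtained by putting the linear space in general position. Their class is at most
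$$ h^e\,[\Omega]\,c_2(\ell^*\otimes V/C)\ =\ \sum_{i=0}^2h^{e+2-i}\,[\Omega]\,c_i(V/C), $$
where $h=c_1(\ell^*)$ and $e$ is the codimension of the linear space. This class is multiplicity-free, by the Pieri rule for flag manifolds \cite{So}.

Second claim: if $\mathcal L$ is a globally generated line bundle on $\Fl(r,r+3;V)$, then
$$ H^q(\cC[j],\mathcal L\otimes\ell^{i})=0\qquad\text{for }q\geq i\geq1. $$
Put $\cC[b]=\emptyset$, and tensor $\mathcal L$ with the exact sequences
$$ 0\to\ell^{i}|_{\cC[j]}\to\ell^{i-1}|_{\cC[j]}\to\ell^{i-1}|_{\cC[j+1]}\to0. $$
The case $i=1$ follows from (B2), and the others follow by induction on $i$.

Third claim: $R^q\pi_*(\ell^i|_E)=0$ for $q\geq i\geq1$. The divisor $E$ is a bundle of cones $\Pf(\eta)=0$ over $\cB$, so it has rational singularities. Choosing $C\supset K$ inside the kernel of $\eta$ resolves it. The resolution maps birationally to the $\PP^1$-bundle $\PP(\det(V/C)^*\oplus\det A)$ over $\cC$, which has rational singularities by (B2). So for $d\geq 0$, $H^q(E,\pi^*\cO(d)\otimes\ell^i)$ is a sum of groups $H^q(\cC,\mathcal L\otimes\ell^i)$. These vanish by the second claim.

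Fourth claim: on $\wt Z$, $R^q\pi_*\ell^i=0$ whenever $i\geq0$ and $q\geq\max(i,1)$. For $i=0$ this holds because $\wt Z$ and $Z$ have rational singularities, the latter by theorem \ref{thm:spherical}. The rest follows by induction from the third claim and the sequences
$$ 0\to\ell^{i-1}\otimes\pi^*\cO(-1)\xrightarrow{\ x\ }\ell^i\to\ell^i|_E\to0. $$

Finally, $\wt Z[j]$ has rational singularities, and its ideal $\cI$ has a Koszul resolution by sums of copies of $\ell,\ell^2,\ldots,\ell^j$. By the fourth claim, $R^q\pi_*\cI=0$ for $q>0$. Now apply (R1).
\end{proof}

\begin{Proposition}\label{prop:linear}
Let $\mu$ be at level $0$. If $\nu$ is at level $3$, assume that $X_\mu$ and $X^\nu$ both have codimension at most $5$. Then $X_\mu\cap X^\nu$ is $M$-good.
\end{Proposition}

\begin{proof}
The root $\epsilon_i-\epsilon_c$ adds a multiple of $x_c$ to $x_i$. Let $b=b(Z)>j\geq1$. Then $Z[j]$ is stable under this root if $i>j$ or $c>b$. So the first root in Vakil's order that moves $Z[j]$ is $\epsilon_j-\epsilon_b$. The sweep is $Z[j-1]$, the action map is birational, and $\phi=x_j/x_b$.

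By lemma \ref{lem:order} and transversality, the polar divisor of $\phi$ on $Z[j-1]\cap\{x\neq0\}$ is $\sum D[j-1]$. The sum is over the components $D$ of $Z\cap\{x_b=0\}$ with $x\not\equiv0$ and $b(D)\geq j$. The sweep and these components are stable under the rest of row $j$. So two things remain to be checked: that the shift has no component inside $\{x=0\}$, and that the varieties met have rational singularities.

\emph{Suppose $\nu$ is at level at most $2$.} Then $X^\nu$ is planar or quadratic. If $Z$ is of one of these kinds, so is each $D$, because the only possible nonplanar $D$ in $Z(b,\Omega)$ is $Z(b-1,\Omega)$. So lemma \ref{lem:sections} gives rational singularities. A divisor of $Z[j-1]$ inside $\{x=0\}$ must have strict transform $E[j-1]$. By \eqref{eq:E}, $x_j/x_b$ has no pole there.

\emph{Suppose $\nu$ is at level $3$}, so $r=2$. Consider the $M$-equivariant map
$$ (x,y):\ X\cap\{x\neq0,\ y\neq0\}\ \longrightarrow\ \PP(V)\times\PP(V^*). $$
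The quadrics containing $X$ form the adjoint representation. The only $M$-invariant one among them involves $\langle\eta,\zeta\rangle$, so $\langle x,y\rangle$ does not vanish on $X$. Its zero set in $X$ is irreducible, because $\operatorname{Pic}X$ is generated by $\cO(1)$ and no hyperplane is $M$-stable. The target has two $M$-orbits, both with connected stabilizers, and each has irreducible preimage. So all fibers are irreducible of dimension $15$. In particular the map is flat, and the preimage of a subvariety is irreducible.

For $I\subseteq\{1,\ldots,7\}$ with $|I|\geq2$, let $X(I)$ be the closure of $\{0\neq x\in\CC^I\}$. It is an $M$-translate of a $B_-$-stable Schubert variety of codimension $e=7-|I|\leq5$. Likewise, where $y\neq0$, the variety $X^\nu$ is defined by $e'\leq5$ linear conditions on $y$. So $X(I)\cap X^\nu$ has exactly one component $Y(I)$ meeting $\{x\neq0,\ y\neq0\}$, of dimension $27-e-e'$.

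The other components are smaller. Indeed $X(I)\cap\{y=0\}$ is a translate of a Richardson variety, of dimension $22-e$. This is less than $\dim Y(I)$ unless $e'=5$. In that case it is not contained in $X^\nu$. For by lemma \ref{lem:model} it contains the whole Grassmannian at level $2$, whereas a Schubert variety $X^\nu$ containing that Grassmannian would contain $\{y=0\}$, and both have dimension $22$. The locus $\{x=0\}$ is treated symmetrically.

Hence the varieties on our partial branches are the $Y([j+1,b])$ with $b-j\geq2$. The sweep of this variety is $Y([j,b])$. Its shift lies in $X([j,b-1])\cap X^\nu$, so is supported on $Y([j,b-1])$, with multiplicity one by the above.

For $j=0$ we have rational singularities by theorem \ref{thm:spherical}. For $j>0$, the support of the shift has them by induction on $j$. By Hironaka's lemma \cite[III.9.12]{Ha} the shift is then reduced, and (R2) shows that $Y([j+1,b])$ has rational singularities too.
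\end{proof}

\section{An example in the Cayley plane}

Let $X_\mu$ and $X^\nu$ both have codimension $3$ in $E_6/P_1$, and let $\Omega=\PP(V_3)$. Their intersection is $Z(6,\Omega)[3]$, of dimension $10$. On the branches without sweeps, three roots of $M$ act nontrivially:
$$ Z(6,\Omega)[3]\ \xrightarrow{\ \epsilon_3-\epsilon_6\ }\ Z(5,\Omega)[2]\
   \xrightarrow{\ \epsilon_2-\epsilon_5\ }\ Z(4,\Omega)[1]\
   \xrightarrow{\ \epsilon_1-\epsilon_4\ }\ Z(3,\Omega)\cup\Theta(\Omega'). $$
Here $\Omega'\subseteq\Fl(1,4;V)$ is the $8$-dimensional Schubert variety where $\ell\subseteq V_3$, and $\Theta(\Omega')$ is swept out by planes. It lies in $Z(4,\Omega)$ because every $4$-plane $C$ meets $V_4$ in dimension at least $2$. Both components are $B_M$-stable, so theorem \ref{thm:spherical} governs the remaining $21$ steps.

\section{Proof of theorem \ref{thm:main} and corollary \ref{cor:rule}}\label{sec:proof}

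Let $Y=X_\mu\cap X^\nu$. For Grassmannians, Knutson's theorem gives the hypotheses of lemma \ref{lem:clean}. In the other cases we find an $M$, spherical on $X$, such that $Y$ or $w_0Y$ is either $M$-good or already $B_M$-stable. List the positive roots of $M$ first, using Vakil's order in the $M$-good case, and complete the list to a degeneration order in any way. By theorem \ref{thm:spherical} and its proof, the hypotheses of lemma \ref{lem:clean} then hold. That lemma gives both the theorem and the corollary.

\smallskip
\emph{Maximal orthogonal Grassmannians.} Write the quadratic space as $V\oplus V^*$, and let $M$ come from $GL(V)$. A maximal isotropic $U$ determines $U\cap V\subseteq(U\cap V^*)^\perp$ in $V$. The $B$-cell of $U$ is determined by the Schubert cell of the first subspace, and its $B_-$-cell by the opposite cell of the second. Let $a\leq c$ be their dimensions at a general point of $Y$, and let
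$$ \wt X=\{(A\subseteq C,\ U)\ :\ A\oplus C^\perp\subseteq U\}\ \subseteq\ \Fl(a,c;V)\times X. $$
Its fiber is the maximal orthogonal Grassmannian of $(C/A)\oplus(C/A)^*$, on which $GL(C/A)$ is spherical. Then $Y=\Theta(Y')$, where $Y'$ has one Schubert condition on each of $A$ and $C$. After exchanging the names of $V$ and $V^*$, the $B_-$-condition is on the smaller subspace, and proposition \ref{prop:twostep} applies.

\smallskip
\emph{Quadrics of dimension $2n-2$.} Every $M$ is spherical. Each $X_\mu$ is stable under some $M$, which makes $Y$ stable under $B_M$, except for $X_\mu\cong\PP^{n-2}$. That one lies in a closed $GL_n$-orbit $\PP^{n-1}$, where Knutson's theorem applies.

\smallskip
\emph{The exceptional varieties.} Translation by $w_0$ exchanges the roles of $\mu$ and $\nu$, and reverses the levels. So we may assume that either $\mu$ is at level $0$, or neither $\mu$ nor $\nu$ is at an extreme level.

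In the first case proposition \ref{prop:linear} applies, unless $G=E_7$, $\nu$ is at level $3$, and one of $X_\mu,X^\nu$ has codimension $6$. Using $w_0$ again, assume it is $X_\mu$. The weight of $\mu$ is then $s_1s_3s_4s_5s_6s_7\,\omega_7$, which pairs negatively with no simple coroot except $\alpha_1^\vee$. So $X_\mu$ is stable under the Levi of type $D_6$. That Levi is spherical on $X$, and $Y$ is stable under its Borel subgroup.

In the second case, take $M$ as in \S\ref{sec:linear}. If $\mu$ and $\nu$ are at the same level, then $Y$ is a Richardson variety in a closed $M$-orbit. That orbit is a Grassmannian, so Knutson's theorem applies. Otherwise $G=E_7$, with $\mu$ at level $1$ and $\nu$ at level $2$. By lemma \ref{lem:model}, the locus $\{x=y=0\}$ is the birational image of a bundle of lines over $\Fl(2,5;V)$. Here $Y=\Theta(Y')$, where $Y'$ has a $B_-$-condition on $C$ and a $B$-condition on $A$. Replacing $V$ by $V^*$, we conclude by proposition \ref{prop:twostep}. \qed

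\end{document}
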